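\documentclass[11pt]{article}

\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm,mathtools}
\usepackage{algorithm}
\usepackage[noend]{algpseudocode}
\usepackage[margin=1in]{geometry}
\usepackage[colorlinks=true,allcolors=blue]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{example}[theorem]{Example}

\DeclareMathOperator{\rad}{rad}
\newcommand{\E}{\mathbb{E}}
\newcommand{\Prob}{\mathbb{P}}
\newcommand{\eps}{\varepsilon}
\newcommand{\cY}{\mathcal{Y}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\cT}{\mathcal{T}}
\newcommand{\K}{\mathsf{K}}

\title{Private Synthetic Data Nearly as Accurate as a Real Subsample}
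\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
We show that $n$ records from a domain of size $N$ can be turned into $\eps$-differentially private synthetic data that are nearly as useful as a real subsample of size $m\asymp\eps n/\log N$.
The data set is arbitrary. The analyses are fixed in advance, but need not be linear, Lipschitz, or robust.
For any finite family $\cF$ of bounded functions of $m$ records, the synthetic and the real sample give the same expectations up to $\alpha$ once $n\gtrsim m\log(N/\alpha)\log(2|\cF|)/(\eps\alpha^2)$.
Any estimator with values in any metric space keeps its accuracy up to a factor $O(J)$ once $n\gtrsim(m\log N)^{1+1/J}/\eps$, for every integer $J\ge1$.
In Hilbert space and in $L_1$, a constant factor is attained with $n\gtrsim m\log N/\eps$.
The first and last sample sizes are optimal up to constants, whereas earlier generic methods are quadratic in $m$.

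It follows that, for every distance between measures and every data set, a private synthetic measure matches the sampling error of $\eps n/\log N$ records up to a logarithmic factor.
Intrinsic-dimensional rates for all Wasserstein distances $W_p$ are a special case.
The algorithms are not computationally efficient.
\end{abstract}

\section{Introduction}

Differential privacy \cite{DMNS} limits how much the law of a published output may depend on any one record.
For an analyst, the most convenient private output is a synthetic data set, because existing code can be run on it unchanged and at no further privacy cost.
How far the results of that code can be trusted is a basic question of the subject.

Most worst-case guarantees for synthetic data concern averages over single records.
For $k$ bounded averages on a domain of size $N$, the error $\sqrt{\log k\log N/(\eps n)}$ conjectured by Nikolov and Ullman \cite{NU} was recently attained by Fitzsimons \cite{Fitz}; see also \cite{BLR,Zou}.
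For all Lipschitz averages on $[0,1]^d$, that is, for the distance $W_1$, the optimal error has order $(\eps n)^{-1/d}$ when $d\ge2$ \cite{BSV,HVZ}.
This slow rate improves if the functions are sparse or smooth \cite{Don,DHZ}, or if the data have low-dimensional structure.
In the latter direction, He \cite{He} obtained the rate $(\eps n)^{-1/s}$, up to a logarithm and a polynomial in $d$, for data with covering numbers at most $Ar^{-s}$ and $s>2$. A related result is proved in \cite{ZAYA}.

These rates come from unrelated algorithms, but they follow a pattern.
A random subsample of $m$ real records approximates $k$ averages with error $\sqrt{\log k/m}$.
Its $W_1$ error is of order $m^{-1/d}$ on the cube when $d\ge3$, and of order $m^{-1/s}$ on a set of dimension $s>2$ \cite{BLG,WB}.
In each case, private data are as good as about $\eps n/\log N$ real records, where $\log N$ is the number of bits needed to store a record.

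We prove that this pattern is a general law, and that it is not limited to averages.
It covers any procedure that looks at a whole sample, such as a hypothesis test, a maximum likelihood estimator, or a clustering algorithm.
The structure of the data never has to be identified: whatever makes a real subsample accurate also makes the private release accurate.

\subsection{Main results}

Our algorithm is one draw from the exponential mechanism \cite{MT}.
Its candidates are \emph{models}, meaning probability distributions on data sets of size $m$.
A model is scored by the expected log-likelihood that it assigns to a real subsample.
The prior is the law of a data-independent random walk on models, stopped at a geometric time.

The analysis uses two tools.
The first is an inequality showing that one more step of the walk is very unlikely to improve the selected model.
The algorithm therefore reaches the end point of a long iterative procedure while paying the privacy cost of a single step.
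The second is a covering lemma for arbitrary metric spaces.
It lets us design the walk so that, whenever an estimator is much more dispersed under the model than under real subsampling, a step has a sufficient chance of improving the model.

In the following statement, $Y$ is a uniformly random subsample of $m$ records of $X$.

\begin{theorem}[Informal]\label{thm:informal}
Let $|\Omega|=N$ and $0<\eps\le1$.
In each case below, an $\eps$-differentially private algorithm maps $X\in\Omega^n$ to a model $\widehat Q$.
For every $X$, with probability at least $0.99$ over $\widehat Q$, a synthetic sample $\widetilde Y\sim\widehat Q$ has the stated property.
\begin{enumerate}
\item Let $\cF$ be any finite family of $[0,1]$-valued functions of $m$ records. If
\[
 n\ge C\,\frac{m\log(N/\alpha)\log(2|\cF|)}{\eps\alpha^2},
 \qquad\text{then}\qquad
 \max_{f\in\cF}\bigl|\E f(\widetilde Y)-\E f(Y)\bigr|\le\alpha .
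\]
\item Let $T$ be any function of $m$ records with values in any metric space $(\Theta,\rho)$, and let $J\ge1$ be an integer. If $n\ge C(m\log N)^{1+1/J}/\eps$, then for all $\theta\in\Theta$ and $r\ge0$,
\[
 \Prob\{\rho(T(Y),\theta)\le r\}\ge0.9
 \quad\Longrightarrow\quad
 \Prob\{\rho(T(\widetilde Y),\theta)\le9Jr\}\ge0.8 .
\]
\item If $\Theta$ is a subset of a Hilbert space or of $L_1$, then $n\ge Cm\log N/\eps$ suffices in part~2, with a universal constant in place of $9J$.
\end{enumerate}
\end{theorem}

Taking $T$ to be the empirical measure gives a result on synthetic measures (Corollary~\ref{cor:measure}).
For every distance $\rho$ between probability measures, there is a private measure $\widehat\nu$ such that, for every $X$, with probability at least $0.99$,
\begin{equation}\label{eq:intro-measure}
 \rho(\widehat\nu,\mu_X)\le C\log(\eps n)\cdot\E\rho(\mu_Y,\mu_X),
 \qquad m\asymp\frac{\eps n}{\log N}.
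\end{equation}
For independent data, parts~2 and~3 turn every non-private estimator on a finite domain into a private one (Corollary~\ref{cor:iid}).

\paragraph{Discussion.}
\emph{Choice of $J$.}
A fixed $J$ loses a constant factor in accuracy, and the exponent $1+1/J$ is as close to one as desired.
The choice $J\asymp\log(m\log N)$ gives the sample size $O(m\log N/\eps)$ and loses a logarithmic factor.
Some loss is unavoidable (Example~\ref{ex:three}).
We do not know whether a constant factor and the sample size $O(m\log N/\eps)$ can be attained together in every metric space.

\emph{Minimax lower bounds.}
For large $N$ and $|\cF|$, the sample size in part~1 is optimal up to a constant, jointly in all five parameters (Proposition~\ref{prop:lower-tests}).
In parts~2 and~3, order $m\log N/\eps$ records are necessary for any finite loss factor (Proposition~\ref{prop:lower-estimators}).
These bounds concern the hardest analyses. A particular statistic, such as one mean, may admit a better mechanism.

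\emph{Dependence on the analyses.}
One release can serve many tests and estimators, at a cost logarithmic in their number.
For example, $\cF$ may consist of all tests computed by programs of at most $\ell$ bits, with no bound on their running time.
Then $O(\ell m\log N/\eps)$ records suffice to keep the advantage of every such program, in telling $\widetilde Y$ from $Y$, below $0.01$.

\emph{Time complexity.}
The algorithms take at least exponential time.
If one-way functions exist, time polynomial in $n$ and $\log N$ is impossible already for $m=1$ and two-way marginals \cite{UV}.

\paragraph{Comparison with existing results.}
For $m=1$, part~1 is the theorem of Fitzsimons \cite{Fitz}, with $\log(N/\alpha)$ in place of $\log N$.
For general $m$, one can treat blocks of $m$ records as single records in $\Omega^m$.
That theorem then requires order $m^2\log N\log|\cF|/(\eps\alpha^2)$ records, and private multiplicative weights \cite{HR} requires a number proportional to $m^{3/2}$ under approximate privacy.
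To our knowledge, the linear dependence on $m$ is new under either notion of privacy.

For an arbitrary estimator, subsample-and-aggregate \cite{NRS}, combined with the exponential mechanism over the $N^m$ possible outputs, requires order $m^2\log N/\eps$ records.
Smaller overheads are known for real-valued statistics \cite{LRSS,SS}.
The reductions in \cite{HKMN,AUZ} start from a robust estimator and pay for a volume ratio or the dimension of the parameter space.
Theorem~\ref{thm:informal} needs neither.
It extends to general estimation the overhead $\log N/\eps$ that is known for learning Boolean concepts \cite{KLNRS}.

On $[0,1]^d$, inequality \eqref{eq:intro-measure} gives the exponent $1/s$ for $W_p$ under the covering assumption of \cite{He}, whenever $s>2p$ (Corollary~\ref{cor:intrinsic}).
For $p=1$, the leading term has logarithmic factors in place of the prefactor $d^{3/2}$ in \cite{He}.
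The algorithms of \cite{He,ZAYA} are designed for $W_1$. They run in polynomial time and have fewer logarithms when $d$ is fixed.

Several of our ingredients are known.
Sampling from a posterior with a Lipschitz log-likelihood was shown to be private in \cite{DNMR}.
The log-likelihood is the usual potential for multiplicative weights \cite{HR}, and \cite{Fitz} also samples an entire sequence of updates at once, with different weights and a different analysis.
Our covering lemma adapts the region-growing arguments of \cite{AP,Indyk}, and the random sets used for $L_1$ are a form of locality-sensitive hashing \cite{IM}.
The lower bounds use the packing method of \cite{HT}, which Hardt \cite{Hardt} applied to the case $m=1$.

\paragraph{Organization.}
Section~\ref{sec:prelim} fixes notation.
Section~\ref{sec:mechanism} presents the algorithm and the first tool.
Section~\ref{sec:tests} applies it to finite families of tests as a warm-up.
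Section~\ref{sec:estimators} proves the covering lemma and the theorem on estimators.
Section~\ref{sec:applications} derives the consequences for synthetic measures and statistical estimation.
The two lower bounds are proved in the appendices.

\section{Preliminaries}\label{sec:prelim}

Logarithms are natural, and $C,c>0$ are universal constants whose values may change between occurrences.
We always assume $0<\eps\le1$ and $0<\beta<1$.

\subsection{Data sets and subsamples}

Let $\Omega$ be a set with $N\ge2$ elements.
A data set is a tuple $X\in\Omega^n$, and its empirical measure is $\mu_X\coloneqq n^{-1}\sum_i\delta_{X_i}$.
The size $n$ is public, and two data sets are \emph{adjacent} if they differ in one coordinate.

Fix $1\le m\le n$, and let $\cY$ be the set of multisets of $m$ elements of $\Omega$.
For $y,z\in\cY$, let $d_H(y,z)$ be the least number of replacements of elements that turn $y$ into $z$.
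A replacement is specified by an old and a new element, so
\begin{equation}\label{eq:count}
 |\cY|\le N^m,
 \qquad
 \#\{y\in\cY:d_H(y,z)=t\}\le N^{2t}.
\end{equation}

The \emph{real subsample} $Y\in\cY$ consists of the records of $X$ at $m$ uniformly random indices.
Unless we specify otherwise, the indices may be drawn with or without replacement, with the convention fixed in advance.
We write $P_X$ for the law of $Y$.
For a distribution $Q$ and a function $f$ on $\cY$, we write $Qf\coloneqq\sum_yQ(y)f(y)$.

\begin{lemma}\label{lem:sensitivity}
If $f:\cY\to\mathbb R$ is $\Lambda$-Lipschitz for $d_H$ and $X,X'$ are adjacent, then $|P_Xf-P_{X'}f|\le\Lambda m/n$.
\end{lemma}

\begin{proof}
Draw both subsamples with the same indices.
Their distance is at most the number of times the differing index is drawn, and this number has mean $m/n$.
\end{proof}

A \emph{test} is a function $f:\cY\to[0,1]$.
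This includes procedures that are randomized or depend on the order of the records: present the records in random order and let $f(y)$ be the expected output.
An \emph{estimator} is a function $T:\cY\to\Theta$, where $(\Theta,\rho)$ is a metric or pseudometric space.

\subsection{Differential privacy}

\begin{definition}[Differential privacy, \cite{DMNS}]
A randomized algorithm $\mathcal M$ on $\Omega^n$ is $\eps$-differentially private if $\Prob\{\mathcal M(X)\in E\}\le e^\eps\,\Prob\{\mathcal M(X')\in E\}$ for all adjacent $X,X'$ and all events $E$.
\end{definition}

Any function of the output of such an algorithm is again $\eps$-differentially private.
We use two other standard facts.

\begin{lemma}[Exponential mechanism, \cite{MT}]\label{lem:exponential}
Let $\pi$ be a data-independent probability distribution on a countable set, and let $\ell_X(Q)\ge0$.
Suppose that $|\ell_X(Q)-\ell_{X'}(Q)|\le\Delta$ for all adjacent $X,X'$ and all $Q$ with $\pi(Q)>0$.
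Then sampling $Q$ with probability proportional to $\pi(Q)\exp(-\eps\ell_X(Q)/(2\Delta))$ is $\eps$-differentially private.
\end{lemma}

\begin{lemma}[Packing, \cite{HT}]\label{lem:packing}
Let $\mathcal M$ be $\eps$-differentially private, let $X^1,\dots,X^M\in\Omega^n$, and let $E_1,\dots,E_M$ be disjoint events with $\Prob\{\mathcal M(X^i)\in E_i\}\ge1/2$. Then $M\le2e^{\eps n}$.
\end{lemma}

\begin{proof}
Changing the records one at a time gives $\Prob\{\mathcal M(X^1)\in E_i\}\ge e^{-\eps n}/2$. Now sum over $i$.
\end{proof}

\section{Private sampling of models}\label{sec:mechanism}

A \emph{model} is a probability distribution $Q$ on $\cY$ with full support.
Its \emph{loss} on the data set $X$ is
\[
 \ell_X(Q)\coloneqq\sum_{y\in\cY}P_X(y)\log\frac1{Q(y)}\in[0,\infty).
\]

\subsection{Smoothing}

The loss of a general model can be very sensitive to one record.
The following operation removes this sensitivity at almost no cost in loss.
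For $0<\gamma\le1/2$, set
\begin{equation}\label{eq:smoothing}
 \Lambda\coloneqq\log\frac{N^2}{\gamma},
 \qquad
 (\K Q)(y)\coloneqq\frac1{Z_Q}\sum_{z\in\cY}Q(z)e^{-\Lambda d_H(y,z)},
\end{equation}
where $Z_Q$ makes $\K Q$ a probability distribution.

\begin{lemma}[Smoothing]\label{lem:smoothing}
For every model $Q$ and all adjacent $X,X'$,
\[
 \ell_X(\K Q)\le\ell_X(Q)+2\gamma,
 \qquad
 |\ell_X(\K Q)-\ell_{X'}(\K Q)|\le\frac{\Lambda m}{n}.
\]
\end{lemma}

\begin{proof}
By \eqref{eq:count}, $Z_Q\le\sum_{t\ge0}N^{2t}e^{-\Lambda t}=(1-\gamma)^{-1}$.
Keeping only the term $z=y$ in \eqref{eq:smoothing} gives $\K Q\ge(1-\gamma)Q\ge e^{-2\gamma}Q$, which proves the first inequality.
When $y$ is replaced by $y'$, every term in \eqref{eq:smoothing} changes by a factor of at most $e^{\Lambda d_H(y,y')}$.
Thus $\log\K Q$ is $\Lambda$-Lipschitz, and Lemma~\ref{lem:sensitivity} gives the second inequality.
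\end{proof}

\subsection{Update rules and the algorithm}

An \emph{update rule} $\Pi$ assigns to each model $Q$ a finitely supported probability distribution $\Pi_Q$ on models.
It does not depend on the data, so it can only guess how to improve $Q$.
The next definition allows a guess to be improbable if its gain is proportionally large.

\begin{definition}[Improvable model]\label{def:improvable}
Let $L\ge0$ and $0<g_0\le1$.
For a given data set $X$, a model $Q$ is \emph{$(L,g_0)$-improvable by $\Pi$} if there is a number $g\ge g_0$ such that
\[
 \Pi_Q\{Q':\ell_X(Q')\le\ell_X(Q)-g\}\ge e^{-Lg}.
\]
\end{definition}

This property persists when $L$ is increased or $g_0$ is decreased.
All our upper bounds use the algorithm below, with different update rules.
Only the accepted model is released.

\begin{algorithm}[H]
\caption{Private model from update rules}\label{alg:main}
\begin{algorithmic}[1]
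\Require Data set $X$, privacy budget $\eps$, update rules $\Pi^1,\dots,\Pi^D$, and $g_0\in(0,1]$
\State Define $\Lambda$ and $\K$ by \eqref{eq:smoothing} with $\gamma=g_0/4$, and set $\lambda\gets\eps n/(2m\Lambda)$.
\Loop
 \State Set $Q\gets Q_0$, the uniform distribution on $\cY$.
 \While{a fresh fair coin lands heads}
  \State Draw $a$ uniformly from $\{1,\dots,D\}$, draw $Q'\sim\Pi^a_Q$, and set $Q\gets\K Q'$.
 \EndWhile
 \State With probability $e^{-\lambda\ell_X(Q)}$, \Return $\widehat Q\gets Q$.
\EndLoop
\end{algorithmic}
\end{algorithm}

\begin{proposition}\label{prop:main}
Algorithm~\ref{alg:main} terminates almost surely and is $\eps$-differentially private. If
\begin{equation}\label{eq:master}
 n\ge\frac{8m}{\eps}\log\!\left(\frac{4N^2}{g_0}\right)
 \max\left\{L,\ \frac1{g_0}\log\frac{2D}{\beta}\right\},
\end{equation}
then for every $X$, with probability at least $1-\beta$, the model $\widehat Q$ is $(L,g_0)$-improvable by none of the rules $\Pi^1,\dots,\Pi^D$.
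\end{proposition}

\begin{proof}
Let $\pi$ be the law of $Q$ at the end of the inner loop.
It has countable support and does not depend on $X$.
Each pass of the outer loop accepts with probability
\[
 Z\coloneqq\sum_Q\pi(Q)e^{-\lambda\ell_X(Q)}\in(0,1].
\]
Hence the algorithm terminates almost surely, and $\Prob\{\widehat Q=Q\}=\pi(Q)e^{-\lambda\ell_X(Q)}/Z$.
Every model in the support of $\pi$ is either $Q_0$, whose loss does not depend on $X$, or has the form $\K Q'$.
Privacy follows from Lemmas~\ref{lem:smoothing} and~\ref{lem:exponential}.

Let $\overline\Pi_Q\coloneqq D^{-1}\sum_a\Pi^a_Q$.
The number of steps of the inner loop is geometric, so separating the last step gives
\[
 \pi=\frac12\delta_{Q_0}+\frac12\sum_Q\pi(Q)\sum_{Q'}\overline\Pi_Q(Q')\,\delta_{\K Q'}.
\]
Integrate $e^{-\lambda\ell_X}$ against both sides, discard the first term on the right, and divide by $Z$. This yields
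\begin{equation}\label{eq:key}
 \E\Phi(\widehat Q)\le2,
 \qquad\text{where}\quad
 \Phi(Q)\coloneqq\sum_{Q'}\overline\Pi_Q(Q')\,e^{\lambda(\ell_X(Q)-\ell_X(\K Q'))}.
\end{equation}

Condition \eqref{eq:master} says that $\lambda\ge4L$ and $\lambda g_0/4\ge\log(2D/\beta)$.
Suppose that $Q$ is improvable by one of the rules, with gain $g\ge g_0$.
Smoothing increases the loss by at most $2\gamma\le g/2$, so
\[
 \Phi(Q)\ge\frac1De^{-Lg}e^{\lambda g/2}\ge\frac1De^{\lambda g_0/4}\ge\frac2\beta .
\]
By \eqref{eq:key} and Markov's inequality, $\widehat Q$ is such a model with probability at most $\beta$.
\end{proof}

The accepted walk may be very long, but its length does not enter the privacy analysis.
It remains to design rules by which every inaccurate model is improvable.

\section{Warm-up: Finite families of tests}\label{sec:tests}

For tests, the rule is a step of multiplicative weights.
Given a test $f$ and $0<\alpha\le1$, define
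\[
 Q^{f,\alpha}(y)\coloneqq Q(y)\left(1+\frac\alpha2\bigl(f(y)-Qf\bigr)\right).
\]
These numbers are positive and sum to one, so $Q^{f,\alpha}$ is a model.

\begin{lemma}\label{lem:linear}
If $P_Xf-Qf\ge\alpha$, then $\ell_X(Q^{f,\alpha})\le\ell_X(Q)-\alpha^2/4$.
\end{lemma}

\begin{proof}
Since $\log(1+x)\ge x-x^2$ for $|x|\le1/2$,
\[
 \ell_X(Q)-\ell_X(Q^{f,\alpha})
 =\E\log\left(1+\frac\alpha2\bigl(f(Y)-Qf\bigr)\right)
 \ge\frac\alpha2(P_Xf-Qf)-\frac{\alpha^2}4\ge\frac{\alpha^2}4.\qedhere
\]
\end{proof}

\begin{theorem}[Synthetic samples for arbitrary tests]\label{thm:tests}
Let $\cF$ be a nonempty finite family of tests, let $0<\alpha\le1$, and suppose that
\[
 n\ge\frac{64\,m}{\eps\alpha^2}\log\!\left(\frac{4N}\alpha\right)\log\!\left(\frac{4|\cF|}\beta\right).
\]
Then an $\eps$-differentially private algorithm releases a model $\widehat Q$ such that, for every $X\in\Omega^n$, with probability at least $1-\beta$,
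\[
 \max_{f\in\cF}|\widehat Qf-P_Xf|\le\alpha .
\]
\end{theorem}

\begin{proof}
For each $f\in\cF$, take the two deterministic rules $Q\mapsto Q^{f,\alpha}$ and $Q\mapsto Q^{1-f,\alpha}$.
If $|Qf-P_Xf|>\alpha$, Lemma~\ref{lem:linear} shows that $Q$ is $(0,\alpha^2/4)$-improvable by one of them.
Apply Proposition~\ref{prop:main} with $D=2|\cF|$, $L=0$, and $g_0=\alpha^2/4$.
\end{proof}

\section{Estimators with values in metric spaces}\label{sec:estimators}

To preserve the accuracy of an estimator $T$, one could apply Theorem~\ref{thm:tests} to the indicators of balls around its possible values.
There may be about $N^m$ such values, so this approach costs a further factor $m\log N$.
In fact, the probabilities of all balls cannot be preserved with few records, and the radius has to grow.

\begin{example}[A loss factor is necessary]\label{ex:three}
Let $\Theta$ be the bipartite graph that joins each nonempty subset of $\Omega$ to its elements, with the shortest-path metric.
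Take $m=1$, let $T(y)=y$, and let $\theta$ be the set of records of $X$.
Then $\rho(T(Y),\theta)=1$, while $\rho(T(\widetilde Y),\theta)=3$ unless $\widetilde Y$ is a record of $X$.
If $X$ is uniform on $\Omega^n$, resampling $X_i$ shows that a private $\widetilde Y$ equals $X_i$ with probability at most $e^\eps/N$.
A loss factor below $3$ in part~2 of Theorem~\ref{thm:informal} therefore requires $n\ge cN$.
\end{example}

Until Section~\ref{sec:accuracy}, we fix an estimator $T$ and a data set $X$.
We give $\cY$ the pseudometric $\rho(y,z)\coloneqq\rho(T(y),T(z))$ and write $B(z,r)\coloneqq\{y\in\cY:\rho(y,z)\le r\}$.
The \emph{radius} of a model is
\[
 \rad(Q)\coloneqq\min\{r\ge0:Q(B(z,r))\ge0.8\text{ for some }z\in\cY\}.
\]
Our aim is to make $Q$ improvable whenever $P_X$ is concentrated on a ball much smaller than $\rad(Q)$.

\subsection{Covering small balls by light sets}

If we guess a set of $Q$-mass $e^{-h}$ that contains the unknown ball, then shifting mass to that set reduces the loss by an amount of order $h$.
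We can thus afford to guess among $e^{O(Lh)}$ such sets.
The next lemma supplies suitable families of sets.
Its main feature is that the radius grows only additively with the number of families.

\begin{lemma}[Covering lemma]\label{lem:covering}
Let $Q$ be a model, $r>0$, and $J\ge1$. Let $h_0,\dots,h_{J-1}\ge0$ with $e^{h_0}\ge|\cY|$.
There are families $\cS_1,\dots,\cS_J$ of nonempty subsets of $\cY$ such that:
\begin{enumerate}
\item $|\cS_j|\le e^{h_{j-1}}$ for $1\le j\le J$;
\item $Q(S)\le e^{-h_j}$ for $S\in\cS_j$ and $j<J$, and each member of $\cS_J$ is a ball of radius $(2J-1)r$;
\item every ball of radius $r$ is contained in a member of $\cS_1\cup\dots\cup\cS_J$.
\end{enumerate}
\end{lemma}

\begin{proof}
Along with the families, we construct sets $U_j,V_j\subseteq\cY$ for $0\le j<J$ with three properties:
\begin{enumerate}
\item[(a)] $|U_j|\le e^{h_j}$;
\item[(b)] every point of $V_j$ is within distance $2jr$ of a point of $U_j$;
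\item[(c)] for $z\notin V_j$, the ball $B(z,r)$ is contained in a member of $\cS_1\cup\dots\cup\cS_j$.
\end{enumerate}
Start with $U_0=V_0=\cY$.

Let $1\le j<J$.
Declare all points of $V_{j-1}$ \emph{active}, and let $U_j,V_j,\cS_j$ be empty at first.
Visit each $u\in U_{j-1}$ once, in any order. At the time of the visit, form the set
\[
 S_u\coloneqq\bigcup\bigl\{B(z,r):z\text{ is active and }\rho(z,u)\le2(j-1)r\bigr\}
 \subseteq B\bigl(u,(2j-1)r\bigr).
\]
If $Q(S_u)\le e^{-h_j}$, add $S_u$ to $\cS_j$, unless it is empty.
If $Q(S_u)>e^{-h_j}$, add $u$ to $U_j$, and deactivate and add to $V_j$ all active points of $B(u,2jr)$.
Then (b) holds, and $|\cS_j|\le|U_{j-1}|\le e^{h_{j-1}}$.

We claim that the sets $S_u$ with $u\in U_j$ are disjoint.
Suppose that $u,u'\in U_j$, that $u$ is visited first, and that $y\in S_u\cap S_{u'}$.
Then $\rho(y,z)\le r$ for some $z$ that is active at the visit of $u'$.
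But $\rho(z,u)\le r+(2j-1)r=2jr$, so $z$ cannot be active after the visit of $u$.
This contradiction proves the claim.
Each of these disjoint sets has mass greater than $e^{-h_j}$, which gives (a).

For (c), it suffices by induction to consider $z\in V_{j-1}\setminus V_j$.
Such a point remains active throughout.
Choose $u\in U_{j-1}$ with $\rho(z,u)\le2(j-1)r$.
Then $u\notin U_j$, since otherwise $z$ would have been deactivated.
Hence $B(z,r)\subseteq S_u\in\cS_j$.

Finally, set $\cS_J\coloneqq\{B(u,(2J-1)r):u\in U_{J-1}\}$.
By (a), this family has at most $e^{h_{J-1}}$ members.
By (b), each ball $B(z,r)$ with $z\in V_{J-1}$ lies in one of them, and (c) covers the other balls.
\end{proof}

\subsection{Update rules for dispersed models}

We first treat an arbitrary metric space.

\begin{lemma}[General metric spaces]\label{lem:general-rule}
Let $J\ge1$ and $\kappa\coloneqq\max\{2,(m\log N)^{1/J}\}$.
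There is an update rule, depending only on $T$ and $J$, by which $Q$ is $(300\kappa,1/200)$-improvable whenever $\rad(Q)>0$ and
\[
 P_X\bigl(B(z,\rad(Q)/(2J))\bigr)\ge0.9\qquad\text{for some }z\in\cY .
\]
\end{lemma}

\begin{proof}
For a set $S$ with $0<q\coloneqq Q(S)\le0.8$, consider the model
\[
 Q^S\coloneqq0.9\,Q(\,\cdot\mid S)+0.1\,Q(\,\cdot\mid S^c).
\]
If $P_X(S)\ge0.9$, then
\begin{equation}\label{eq:set-gain}
\begin{split}
 \ell_X(Q)-\ell_X(Q^S)
 &=P_X(S)\log\frac{0.9}q+P_X(S^c)\log\frac{0.1}{1-q}\\
 &\ge0.9\log\frac{0.9}q+0.1\log\frac{0.1}{1-q}
 \ge\frac1{40}\log\frac1q .
\end{split}
\end{equation}
To check the last inequality, note that its left side is a binary relative entropy.
It is at least $2(0.9-q)^2\ge0.02$ by Pinsker's inequality, which suffices when $\log(1/q)\le0.8$.
It is also at least $0.9\log(1/q)-\log2$, which suffices when $\log(1/q)\ge0.8$.

We now define the rule. It leaves $Q$ unchanged if $\rad(Q)=0$.
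Otherwise, set $r\coloneqq\rad(Q)/(2J)$ and $h_j\coloneqq\kappa^{J-j}$ for $0\le j\le J$.
Since $h_0\ge m\log N\ge\log|\cY|$, Lemma~\ref{lem:covering} provides families $\cS_1,\dots,\cS_J$.
The balls in $\cS_J$ have radius smaller than $\rad(Q)$, and hence mass smaller than $0.8$.
As $h_J=1$ and $h_j\ge2$ for $j<J$, every $S\in\cS_j$ satisfies
\begin{equation}\label{eq:light}
 Q(S)\le0.8,\qquad\log\frac1{Q(S)}\ge\frac{h_j}5 .
\end{equation}
The rule picks $j\in\{1,\dots,J\}$ with probability $2^{-(J-j+1)}$, picks $S\in\cS_j$ uniformly, and proposes $Q^S$.
With the remaining probability, or if $\cS_j$ is empty, it proposes $Q$.

Suppose that $P_X(B(z,r))\ge0.9$.
Some $S\in\cS_j$ contains $B(z,r)$.
By \eqref{eq:set-gain} and \eqref{eq:light}, the proposal $Q^S$ reduces the loss by at least $g\coloneqq h_j/200\ge1/200$.
Since $J-j+1\le2^{J-j}\le h_j$ and $|\cS_j|\le e^{\kappa h_j}$, this proposal has probability at least
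\[
 e^{-(\kappa+1)h_j}\ge e^{-300\kappa g}.\qedhere
\]
\end{proof}

In $L_1$, a random set gives a constant gain with constant probability, so one scale is enough.

\begin{lemma}[Subsets of $L_1$]\label{lem:l1-rule}
Suppose that $(\Theta,\rho)$ admits a distance-preserving map into an $L_1$ space.
There is an update rule, depending only on $T$, by which $Q$ is $(10^4,1/1600)$-improvable whenever $\rad(Q)>0$ and
\[
 P_X\bigl(B(z,\rad(Q)/601)\bigr)\ge0.9\qquad\text{for some }z\in\cY .
\]
\end{lemma}

\begin{proof}
Again the rule leaves $Q$ unchanged if $\rad(Q)=0$.
Otherwise, set $r\coloneqq\rad(Q)/601$ and $\eta\coloneqq1/120$.
An $L_1$ pseudometric on a finite set is a nonnegative combination of cuts \cite[Chapter~4]{DL}, that is,
\[
 \rho(y,y')=\sum_{H\subseteq\cY}a_H|\mathbf 1_H(y)-\mathbf 1_H(y')|,\qquad a_H\ge0 .
\]
Retain each $H$ independently with probability $1-e^{-\eta a_H/r}$.
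In the partition generated by the retained sets, $y$ and $y'$ share a cell with probability $e^{-\eta\rho(y,y')/r}$.
Select each cell independently with probability $\eta$, and let $S$ be the union of the selected cells.
The rule proposes $Q^{f,\alpha}$ with $f=\mathbf 1_S$ and $\alpha=1/20$.

Let $B\coloneqq B(z,r)$ have $P_X(B)\ge0.9$, and let $B'\coloneqq B(z,600r)$. Then $Q(B')<0.8$.
Condition on the event $z\in S$, which has probability $\eta$ and is independent of the partition.
A point of $B$ then lies outside $S$ with probability at most $1-e^{-\eta}\le\eta$.
A point outside $B'$ lies in $S$ with probability at most $e^{-5}+\eta\le2\eta$. Therefore
\[
 \E\bigl[P_X(B\setminus S)+Q(S\setminus B')\mid z\in S\bigr]\le3\eta=\frac1{40}.
\]
By Markov's inequality, with unconditional probability at least $\eta/2$,
\[
 P_X(S)-Q(S)\ge0.9-0.8-\frac1{20}=\frac1{20}.
\]
On this event, Lemma~\ref{lem:linear} gives a gain of at least $g\coloneqq1/1600$.
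Finally, $\eta/2=1/240\ge e^{-10^4g}$.
\end{proof}

Every finite subset of a Hilbert space, or of $L_p$ with $1\le p\le2$, embeds isometrically in $L_1$ \cite{DL}.
Since $T$ has finite range, Lemma~\ref{lem:l1-rule} covers these spaces as well.

\subsection{Accuracy of the private model}\label{sec:accuracy}

The rules above control the spread of the model. One more rule controls its location.

\begin{theorem}[Synthetic samples for arbitrary estimators]\label{thm:estimators}
Let $\cT$ be a nonempty finite family of estimators, each with values in its own space $(\Theta,\rho)$. Assume one of the following.
\begin{enumerate}
\item[(i)] $R=2J$ for an integer $J\ge1$, and
\[
 n\ge\frac{Cm\log N}{\eps}\left((m\log N)^{1/J}+\log\frac{2|\cT|}\beta\right).
\]
\item[(ii)] $R=601$, the range of each estimator embeds isometrically in $L_1$, and
\[
 n\ge\frac{Cm\log N}{\eps}\log\frac{2|\cT|}\beta .
\]
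\end{enumerate}
Then an $\eps$-differentially private algorithm releases a model $\widehat Q$ and data sets $\widehat y_T\in\cY$, $T\in\cT$, with the following property.
For every $X\in\Omega^n$, with probability at least $1-\beta$, all $T\in\cT$, $\theta\in\Theta$, and $r\ge0$ with
\begin{equation}\label{eq:hypothesis}
 P_X\{y:\rho(T(y),\theta)\le r\}\ge0.9
\end{equation}
satisfy
\begin{equation}\label{eq:conclusion}
 \widehat Q\{y:\rho(T(y),\theta)\le(4R+1)r\}\ge0.8
 \qquad\text{and}\qquad
 \rho(T(\widehat y_T),\theta)\le(2R+1)r .
\end{equation}
\end{theorem}

\begin{proof}
Fix $T\in\cT$. For each model $Q$, fix a ball $B_Q=B(z_Q,\rad(Q))$ with $Q(B_Q)\ge0.8$, chosen without reference to the data.
We use two update rules for $T$.
The first is given by Lemma~\ref{lem:general-rule} in case (i) and by Lemma~\ref{lem:l1-rule} in case (ii).
The second always proposes $Q^{f,1/2}$ with $f=1-\mathbf 1_{B_Q}$.

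Run Algorithm~\ref{alg:main} with these $D=2|\cT|$ rules and $g_0=1/1600$.
For each $T$, let $\widehat y_T$ be the corresponding center $z_{\widehat Q}$. This is a function of $\widehat Q$, so the release is private.
Take $L=300\kappa$ in case (i) and $L=10^4$ in case (ii).
Since $\log(4N^2/g_0)\le C\log N$, the assumption on $n$ implies \eqref{eq:master}.
Thus, with probability at least $1-\beta$, the model $\widehat Q$ is $(L,g_0)$-improvable by none of the rules. We work on this event.

Let $T,\theta,r$ satisfy \eqref{eq:hypothesis}, and set $G\coloneqq\{y:\rho(T(y),\theta)\le r\}$.
For any $z\in G$ we have $G\subseteq B(z,2r)$, so $P_X(B(z,2r))\ge0.9$.
If $\rad(\widehat Q)>2Rr$, then $\widehat Q$ is improvable by the first rule. Hence
\[
 \rad(\widehat Q)\le2Rr .
\]
If $P_X(B_{\widehat Q})\le0.3$, then by Lemma~\ref{lem:linear} the second rule reduces the loss by at least $1/16$ with probability one.
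Hence $P_X(B_{\widehat Q})>0.3$, and $B_{\widehat Q}$ meets $G$.

The triangle inequality now gives $\rho(T(\widehat y_T),\theta)\le\rad(\widehat Q)+r$.
It also gives $\rho(T(y),\theta)\le2\rad(\widehat Q)+r$ for every $y\in B_{\widehat Q}$.
Since $\widehat Q(B_{\widehat Q})\ge0.8$, both parts of \eqref{eq:conclusion} follow.
\end{proof}

Theorems~\ref{thm:tests} and~\ref{thm:estimators} with $\beta=0.01$ give Theorem~\ref{thm:informal}.

\begin{remark}[Adaptivity and a common release]
The algorithm is not given $r$, and \eqref{eq:conclusion} has no additive term.
It therefore adapts to the accuracy of $T$ on the particular data set.
One may also run Algorithm~\ref{alg:main} with the rules of Theorems~\ref{thm:tests} and~\ref{thm:estimators} together.
A single model then satisfies both conclusions, provided \eqref{eq:master} holds with $D=2|\cF|+2|\cT|$, $g_0=\min\{\alpha^2/4,1/1600\}$, and $L$ as above.
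\end{remark}

\section{Synthetic measures and statistical estimation}\label{sec:applications}

\subsection{Arbitrary distances between measures}

\begin{corollary}\label{cor:measure}
Let $\rho$ be any pseudometric on the probability measures on $\Omega$, and let $n\ge Cm\log N\log(2/\beta)/\eps$.
There is an $\eps$-differentially private synthetic data set of size $m$ whose empirical measure $\widehat\nu$ satisfies, for every $X$, with probability at least $1-\beta$,
\[
 \rho(\widehat\nu,\mu_X)\le C\log(2m\log N)\cdot\E\rho(\mu_Y,\mu_X).
\]
If $\rho$ embeds isometrically in $L_1$, the factor $\log(2m\log N)$ can be omitted.
\end{corollary}

\begin{proof}
Let $T(y)\coloneqq\mu_y$.
By Markov's inequality, \eqref{eq:hypothesis} holds with $\theta=\mu_X$ and $r=10\,\E\rho(\mu_Y,\mu_X)$.
Apply Theorem~\ref{thm:estimators}(i) with $J=\lceil\log(2m\log N)\rceil$, for which $(m\log N)^{1/J}\le e$, and release $\widehat y_T$.
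For the last assertion, apply part (ii) instead.
\end{proof}

The last assertion covers total variation, the Hellinger distance, every maximum mean discrepancy, and the sliced $W_1$ distance.
If $\rho(\mu,\nu)=\sup_{\phi\in\mathcal G}|\int\phi\,d\mu-\int\phi\,d\nu|$ for a uniformly bounded class $\mathcal G$ and we sample with replacement, then symmetrization bounds $\E\rho(\mu_Y,\mu_X)$ by twice the Rademacher complexity of $\mathcal G$ under $\mu_X$.
Any bound on this complexity thus becomes a private guarantee, whether it comes from the class, from the data, or from both.

\subsection{Intrinsic dimension}

For probability measures on $[0,1]^d$ and $p\ge1$, let $W_p(\mu,\nu)$ be the infimum of $(\E\|\xi-\xi'\|_2^p)^{1/p}$ over all couplings of $\xi\sim\mu$ and $\xi'\sim\nu$.
Let $\mathcal N(X,u)$ be the least number of Euclidean balls of radius $u$ that cover the records of $X$.
We use the following form of \cite[Theorem~1.1]{BLG}: if $X$ lies in $[0,1]^d$ and $Y$ is drawn with replacement, then
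\begin{equation}\label{eq:blg}
 \E W_p(\mu_Y,\mu_X)\le C\left(t+\int_t^{\sqrt d}\left(\frac{\mathcal N(X,u)}m\right)^{1/(2p)}du\right)
 \qquad\text{for }0<t\le\sqrt d .
\end{equation}

\begin{corollary}[Intrinsic-dimensional accuracy in $W_p$]\label{cor:intrinsic}
Let $\eps n>2$ and $p\ge1$.
There is an $\eps$-differentially private synthetic measure $\widehat\nu$ for $n$ points in $[0,1]^d$, constructed without knowledge of $A$ or $s$, with the following property.
If $s>2p$, $1\le A<\eps n$, and
\[
 \mathcal N(X,u)\le Au^{-s}\qquad\text{for }\left(\frac A{\eps n}\right)^{1/s}\le u\le1,
\]
then
\[
 \E W_p(\widehat\nu,\mu_X)\le C_{s,p}\log(\eps n)\left(\zeta^{1/s}+\sqrt d\,\zeta^{1/(2p)}\right),
 \qquad
 \zeta\coloneqq\frac{Ad\log^2(d\eps n)}{\eps n}.
\]
\end{corollary}

\begin{proof}
Set $m\coloneqq\lfloor c\eps n/(d\log^2(d\eps n))\rfloor$ for a small constant $c$.
If $m=0$, the algorithm returns a fixed point mass.
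Otherwise, divide the cube into $N=\lceil\sqrt d\,\eps n\rceil^d$ equal subcubes, and round each record to the center of its subcube.
Apply Corollary~\ref{cor:measure} to the rounded data, with $\rho=W_p$, $\beta=1/(\sqrt d\,\eps n)$, and sampling with replacement.
Its hypothesis holds because $\log N\le2d\log(d\eps n)$ and $\log(2/\beta)\le2\log(d\eps n)$. We also have $2m\log N\le\eps n$.

If $m<A$, then $\zeta\ge c/2$, and the claim follows from $W_p\le\sqrt d$. Assume that $m\ge A$.
Rounding moves $\mu_X$ and $\mu_Y$ by at most $1/(\eps n)$ in $W_p$, and the failure event contributes at most $\beta\sqrt d=1/(\eps n)$. Hence
\[
 \E W_p(\widehat\nu,\mu_X)\le C\log(\eps n)\left(\E W_p(\mu_Y,\mu_X)+\frac1{\eps n}\right).
\]
Apply \eqref{eq:blg} with $t=(A/m)^{1/s}$. This value lies in the range of the covering assumption and is at least $1/(\eps n)$.
The integral over $[t,1]$ is at most $\int_t^\infty(t/u)^{s/(2p)}du=2pt/(s-2p)$.
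The integral over $[1,\sqrt d]$ is at most $\sqrt d\,(A/m)^{1/(2p)}$.
Since $A/m\le2\zeta/c$, the proof is complete.
\end{proof}

\subsection{Independent data}

We return to a finite domain $\Omega$ and let the records be sampled from an unknown distribution.

\begin{corollary}[Private estimation in every model]\label{cor:iid}
Let $\mathcal P$ be any set of distributions on $\Omega$, and let $\theta:\mathcal P\to\Theta$ take values in a metric space.
Suppose that some procedure, possibly randomized, takes $m$ independent samples from any $\mu\in\mathcal P$ and returns a point within distance $r$ of $\theta(\mu)$ with probability at least $0.99$.
Let $n$ and $R$ be as in Theorem~\ref{thm:estimators} with $|\cT|=1$, where in case (ii) we assume that the finite subsets of $\Theta$ embed isometrically in $L_1$.
Then an $\eps$-differentially private algorithm takes $n$ independent samples from any $\mu\in\mathcal P$ and returns a point within distance $(4R+2)r$ of $\theta(\mu)$ with probability at least $1-2\beta$.
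\end{corollary}

\begin{proof}
For $y\in\cY$, let $\xi_y$ be the output of the procedure on the elements of $y$ in random order.
Let $T(y)$ be any point $u$ with $\Prob\{\rho(\xi_y,u)\le r\}>1/2$, or an arbitrary point if there is none.
If $y$ consists of $m$ independent samples from $\mu$, then by Markov's inequality $\theta(\mu)$ is such a point with probability at least $0.98$.
In that case the two balls intersect, so $\rho(T(y),\theta(\mu))\le2r$.

Let $X\sim\mu^n$, and subsample without replacement.
Then $P_X\{y:\rho(T(y),\theta(\mu))>2r\}$ is a U-statistic of order $m$ with mean at most $0.02$.
A U-statistic of order $m$ with a kernel in $[0,1]$ exceeds its mean by $t$ with probability at most $\exp(-2\lfloor n/m\rfloor t^2)$ \cite[Section~5]{Hoeffding}.
For $t=0.08$ this is at most $\beta$, because $n/m\ge C\log(2/\beta)$.
Outside this event, \eqref{eq:hypothesis} holds with center $\theta(\mu)$ and radius $2r$.
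Return the point $T(\widehat y_T)$ from Theorem~\ref{thm:estimators}.
\end{proof}

In particular, suppose that records are stored with $\mathrm{polylog}(n)$ bits and that $\eps$ is fixed.
If an estimation problem has a non-private rate $n^{-a}$, in any metric, then it has the same rate under pure differential privacy up to logarithmic factors.

\appendix

\section{Lower bound for tests}

\begin{proposition}\label{prop:lower-tests}
Let the subsample be drawn with replacement.
Let $\alpha\le1/300$, $n\ge m/\alpha^2$, and $N\ge64n^2$, and let $D\ge C(n\log N)^2$ be an integer.
There is a family $\cF$ of at most $D$ tests with the following property.
If an $\eps$-differentially private algorithm, on every $X\in\Omega^n$, estimates all the numbers $P_Xf$, $f\in\cF$, within $\alpha$ with probability at least $1/2$, then
\[
 n\ge c\,\frac{m\log N\log D}{\eps\alpha^2}.
\]
\end{proposition}

Under these assumptions $\log(4N/\alpha)\le2\log N$, so this matches Theorem~\ref{thm:tests} for constant $\beta$.

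\begin{proof}
Set
\[
 p\coloneqq\frac1{4m},\qquad\eta\coloneqq300\alpha\le1,\qquad
 k\coloneqq\min\left\{n,\left\lfloor\frac{\log D}{8\eta^2p}\right\rfloor\right\}.
\]
For a sufficiently large $C$, the assumptions give $\eta^2pk\ge98$.

Fix $x_0\in\Omega$.
A uniformly random $k$-subset of $\Omega\setminus\{x_0\}$ meets a given one in at least $k/2$ points with probability at most $2^k(k/(N-1))^{k/2}\le N^{-k/4}$.
Hence a maximal family $\mathcal V$ of such subsets with pairwise intersections smaller than $k/2$ has at least $N^{k/4}$ members.
For $V\in\mathcal V$, let $X^V$ contain $\lfloor n/k\rfloor$ copies of each point of $V$, with all other records equal to $x_0$.
Each point of $V$ then has the same empirical mass, which lies between $1/(2k)$ and $1/k$.

Let the random set $S$ contain each point of $\Omega\setminus\{x_0\}$ independently with probability $p$.
For distinct $V,V'\in\mathcal V$, consider the event
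\[
 E\coloneqq\bigl\{|S\cap V'|\le2pk\ \text{ and }\ |S\cap V|-|S\cap V'|\ge\eta pk/4\bigr\}.
\]
We bound its probability by a change of measure.
Let $\Prob'$ be the law of $S$ when the inclusion probability is raised to $(1+\eta)p$ on $V\setminus V'$.
Under $\Prob'$, the count $|S\cap V'|$ has mean $pk$ and variance at most $pk$.
The difference $|S\cap V|-|S\cap V'|$ has mean at least $\eta pk/2$ and variance at most $3pk$.
Chebyshev's inequality gives $\Prob'(E^c)\le49/(\eta^2pk)\le1/2$.
Also $\mathrm{KL}(\Prob'\|\Prob)\le k\eta^2p/(1-p)\le2\eta^2pk$.
The data-processing inequality gives $\Prob'(E)\log(1/\Prob(E))\le\mathrm{KL}(\Prob'\|\Prob)+\log2$, and therefore
\[
 \Prob(E)\ge\frac14e^{-4\eta^2pk}\ge\frac1{4\sqrt D}.
\]
There are at most $N^{2k}$ pairs $(V,V')$, and $N^{2k}e^{-\sqrt D/4}<1$.
So we can fix $D$ sets $S$ such that, for each pair, one of them satisfies $E$.

For each of these sets, let $f_S(y)$ indicate that no element of $y$ lies in $S$. Then $P_Xf_S=(1-\mu_X(S))^m$.
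Suppose that $S$ satisfies $E$ for $(V,V')$, and write $u=\mu_{X^V}(S)$ and $u'=\mu_{X^{V'}}(S)$.
Then $u'\le1/(2m)$ and $u-u'\ge\eta/(32m)$, so
\[
 (1-u')^m-(1-u)^m\ge(1-u')^m\bigl(1-e^{-m(u-u')}\bigr)
 \ge\frac12\bigl(1-e^{-\eta/32}\bigr)\ge\frac\eta{128}>2\alpha .
\]
Thus the data sets $X^V$ have disjoint sets of $\alpha$-accurate answers.
Since $\log N>8$, Lemma~\ref{lem:packing} gives
\[
 \eps n\ge\frac k4\log N-\log2\ge\frac k8\log N>k .
\]
In particular $k<n$, so $k\ge\log D/(16\eta^2p)$. Substituting this in the last display proves the proposition.
\end{proof}

\section{Lower bound for estimators}

\begin{proposition}\label{prop:lower-estimators}
Let the subsample be drawn without replacement, and let $N\ge400m^2$.
There is an estimator $T$ with values in a Hilbert space with the following property.
Suppose that, for some finite $R$, an $\eps$-differentially private algorithm returns a point within distance $Rr$ of $\theta$ with probability at least $1/2$, whenever $X,\theta,r$ satisfy \eqref{eq:hypothesis}.
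Then $n\ge m\log N/(12\eps)$.
\end{proposition}

\begin{proof}
Let $q$ be a power of two with $\sqrt N/2<q\le\sqrt N$. Then $q>10m$, and we may regard $\mathbb F_q^2$ as a subset of $\Omega$.
Let $k\coloneqq\lceil m/2\rceil$, and identify the $q^k$ polynomials over $\mathbb F_q$ of degree less than $k$ with orthonormal vectors.
Let $T(y)$ be the polynomial whose graph contains $y$ if there is exactly one, and the zero polynomial otherwise.

Let $a_1,\dots,a_n$ run cyclically through $\mathbb F_q$, and for a polynomial $\theta$ set $X^\theta_i\coloneqq(a_i,\theta(a_i))$.
Two given draws from $X^\theta$ have the same first coordinate with probability at most $(\lceil n/q\rceil-1)/(n-1)\le1/q$.
The expected number of draws that repeat an earlier first coordinate is therefore at most $m^2/(2q)\le m/20$.
By Markov's inequality, with probability at least $0.9$ the subsample has at least $k$ distinct first coordinates, and then $T(Y)=\theta$.

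So \eqref{eq:hypothesis} holds with $r=0$, and the algorithm must return $\theta$ on $X^\theta$ with probability at least $1/2$.
Lemma~\ref{lem:packing} and $N<4q^2\le q^3$ give
\[
 \eps n\ge k\log q-\log2\ge\frac k2\log q\ge\frac{m\log N}{12}.\qedhere
\]
\end{proof}

The same bound applies to an algorithm that releases a model satisfying the first part of \eqref{eq:conclusion}, since $\theta$ is then the most likely value of $T$ under that model.

\end{document}
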